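\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\ftor}{f_{\rm tor}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of mirror symmetry for certain blowups of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu, Ke, Li and Song identified the small quantum cohomology ring of the blowup of $G(2,n)$ along $G(2,n-1)$ with the Jacobi ring of a toric superpotential, up to an extension of its spectrum. We give a short proof of this theorem. The A-side is reduced to two counts of lines. On the B-side, the critical point equations amount to two conservation laws, and the quantum relations appear as boundary conditions. The proof also determines the Jacobi ring before the extension.
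\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mirror symmetry predicts that the small quantum cohomology ring $QH^*(X)$ of a Fano manifold $X$ is the Jacobi ring of a superpotential. Hu, Ke, Li and Song \cite{HKLS25} studied the blowups
\[
X_{k,n}:=\Bl_{G(k,n-1)}G(k,n),\qquad 1<k<n,
\]
which are smooth Schubert varieties in two-step flag varieties, and confirmed the prediction for $k=2$. Our aim is a short and self-contained proof of their mirror theorem \cite[Theorem 1.4]{HKLS25}.

Fix $n\geq 3$ and put $m:=n-1$. Let $\mathcal L$ be the ring of complex Laurent polynomials in $q_1,q_2$ and $z_{i,j}$, where $i\in\{0,1\}$ and $1\leq j\leq m-1$. With the boundary values
\begin{equation}\label{boundary}
z_{0,0}=1,\qquad z_{0,m}=0,\qquad z_{1,0}=q_1,\qquad z_{1,m}=q_1q_2,
\end{equation}
the toric superpotential of \cite{HKLS25} and its Jacobi ring are
\[
\ftor=\sum_{j=1}^{m}\Big(\frac{z_{0,j}}{z_{0,j-1}}+\frac{z_{1,j}}{z_{1,j-1}}\Big)+\sum_{j=1}^{m-1}\frac{z_{1,j}}{z_{0,j}},
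\qquad \Jac(\ftor)=\mathcal L/\mathcal J,
\]
where $\mathcal J$ is generated by the derivatives $\partial_{z_{i,j}}\ftor$. In $\bC[h,x,q_1,q_2]$, set $A:=(h+q_1)x$ and $B:=h+x$, and define
\[
b_0=1,\quad b_1=h,\quad b_{j+1}=Bb_j-Ab_{j-1}\ \ (j\geq1);\qquad s_j=\sum_{i=0}^jx^{j-i}b_i\ \ (j\geq 0).
\]
The polynomials $b_j$ and $s_j$ are called $R_{\rm b}(j)$ and $R_\sigma(j)$ in \cite{HKLS25}.

\begin{theorem}\label{thm:main}
Let $R:=\bC[h,x,q_1,q_2]/(b_{n-1},\,s_{n-1}-q_2)$ and $\delta:=q_1q_2\prod_{j=1}^{n-2}b_js_j$.
\begin{enumerate}
\item[(a)] $QH^*(X_{2,n})\cong R$ as $\bC[q_1,q_2]$-algebras.
\item[(b)] The substitutions $h=z_{0,1}$ and $x=z_{1,1}/q_1$ give $\Jac(\ftor)\cong R[\delta^{-1}]$.
\item[(c)] The functions $(h,x,q_1,q_2)$ embed $\Spec\Jac(\ftor)$ in $(\bC^*)^4$. Its scheme-theoretic closure there has coordinate ring
\[
\bC[h^{\pm1},x^{\pm1},q_1^{\pm1},q_2^{\pm1}]/(b_{n-1},\,s_{n-1}-q_2),
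\]
and its closure in $\bC^4$ has coordinate ring $R\cong QH^*(X_{2,n})$.
\end{enumerate}
\end{theorem}

Parts (a) and (c) make up \cite[Theorem 1.4]{HKLS25}. There the Jacobi ring is taken up to a ``natural extension'' of its spectrum, in which the eliminated coordinates $z_{i,j}$ are no longer required to be invertible. The closure in (c) makes this precise, and (b) says exactly which points are added. Example \ref{ex:seven} exhibits such a point.

The original proof compares two bases of $H^*(X_{2,n})$ through the blowup formula with Segre classes, and computes two-point invariants in both bases. It then quantizes the classical relations by a series of inductions on powers of divisors. On the B-side it eliminates the variables one at a time, treating $n=3,4$ separately. We replace these steps by two observations about $A$ and $B$.
\begin{enumerate}
\item[(i)] Each $s_j$ is a polynomial in $A$ and $B$ alone. In quantum cohomology, $A$ and $B$ turn out to be classes pulled back from $G(2,n)$, and such classes multiply classically modulo $q_2$. Thus a single product of two divisors accounts for every occurrence of $q_1$ in the relations.
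\item[(ii)] The critical point equations say precisely that two quantities, with initial values $A$ and $B$, do not depend on $j$. As a result, the row $z_{0,\bullet}$ read from the left produces the $b_j$, and the row $z_{1,\bullet}$ read from the right produces the $s_j$. The two relations of $R$ are the conditions \eqref{boundary} at the far ends of the rows.
\end{enumerate}

\begin{remark}
From \cite{HKLS25} we keep the two projections of $X_{2,n}$, the idea of setting $q_1$ and $q_2$ to zero in turn, and the final appeal to the argument of Siebert and Tian \cite{ST97}. The substitutions in (b), the quantity $A$ and the identity $z_{0,j}=b_j$ also come from that paper, and Lemma \ref{lem:A} is a special case of its product formulas. We prove all that we need directly. Lemma \ref{lem:linear} is a standard property of vertical quantum cohomology (cf.\ \cite{AS95,Iri25}). Lines in the fibres of a projective bundle are counted as in Qin and Ruan \cite{QR98}. The use of ratios of the $z_{i,j}$ as variables, and the link between critical points and conservation laws, go back to Givental's work on flag manifolds and the Toda lattice \cite{Giv96}.
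\end{remark}

\begin{remark}
Chen and Kalashnikov \cite{CK26b} recently gave a presentation of the quantum cohomology of a family of smooth Schubert varieties that includes $X_{2,n}$. Their proof rests on \cite{GK24}, and so on the abelian/nonabelian correspondence and the toric mirror theorem. Neither is needed here. In \cite{CK26a} they recover the quantum cohomology of Grassmannians from the scheme-theoretic closure of a relative critical locus, and part (c) takes the same point of view. Li, Rietsch and Yang \cite{LRY26} conjecture a mirror theorem for smooth Fano Schubert varieties with a Lie-theoretic superpotential. They prove it for the Schubert divisor of the complete flag variety studied in \cite{LSXY25}.
\end{remark}

We prove Theorem \ref{thm:main} (a) in Section 2, and (b) and (c) in Section 3. Section 4 is not needed for Theorem \ref{thm:main}. It contains brief proofs of the other two theorems stated in the introduction of \cite{HKLS25}, on the Fano property and on two-point invariants.

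\smallskip
Convention: $\bP(\cdot)$ parametrizes lines, classes in $H^{2i}$ have degree $i$, and juxtaposition of classes denotes the cup product. We use only the following basic facts of Gromov-Witten theory \cite{Beh97,BF97}. The quantum product $\star$ is graded, commutative and associative. The space $\Mbar_{0,r}(X,\bd)$ has virtual dimension $\dim X+c_1(X)\cdot\bd+r-3$. For $\bd\neq0$ we have $\langle 1,\alpha,\beta\rangle_\bd=0$, and a divisor insertion $D$ can be removed at the cost of a factor $D\cdot\bd$ (the divisor axiom). Finally, call $\bd$ \emph{unobstructed} if $H^1(C,f^*T_X)=0$ for every genus-zero stable map $f:C\to X$ of class $\bd$. In that case the moduli space is smooth, and its virtual class is its fundamental class.

\section{The A-side: quantum cohomology of $X_{2,n}$}

In this section we write $X=X_{2,n}$ and prove Theorem \ref{thm:main} (a) in the following form. The divisor classes $\bar H$ and $E$ are defined in Section \ref{sec:classical}.

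\begin{theorem}\label{thm:A}
The $\bC[q_1,q_2]$-algebra homomorphism $\Phi:\bC[h,x,q_1,q_2]\to QH^*(X)$ given by $\Phi(h)=\bar H$ and $\Phi(x)=E$ induces an isomorphism $R\cong QH^*(X)$.
\end{theorem}

The definitions of $b_j$ and $s_j$ are equivalent to
\begin{equation}\label{genfun}
\sum_{j\geq0}b_jt^j=\frac{1-xt}{1-Bt+At^2},\qquad \sum_{j\geq0}s_jt^j=\frac{1}{1-Bt+At^2}.
\end{equation}
Hence the $s_j$ obey the same recursion as the $b_j$, with $s_0=1$ and $s_1=B$. In particular, they are polynomials in $A$ and $B$. Moreover, the denominator becomes $(1-ht)(1-xt)$ at $q_1=0$. So for $j\geq 1$,
\begin{equation}\label{bs}
b_j=s_j-xs_{j-1},\qquad b_j\equiv h^j \pmod{q_1}.
\end{equation}

\subsection{Classical cohomology and curve classes}\label{sec:classical}

Let $\lambda$ be a nonzero linear form on $\bC^n$, with kernel $\Lambda$. As in \cite[Proposition 5.4]{BC12}, we have
\[
X=\{V_1\leq V_2\leq\bC^n\mid \dim V_i=i,\ V_1\leq\Lambda\},
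\]
with projections $\pi_1:X\to G(2,n)$ and $\pi_2:X\to\bP(\Lambda)=\bP^{m-1}$. We also write $V_1,V_2$ for the tautological bundles. To see that $\pi_1$ is the blowup, take a local frame of $V_2$ on $G(2,n)$. The components $\lambda_1,\lambda_2$ of $\lambda|_{V_2}$ are local equations of $G(2,\Lambda)$, and the above locus in $\bP(V_2)$ is given by $\lambda_1t_1+\lambda_2t_2=0$.

The exceptional divisor $E=\{V_2\leq\Lambda\}$ is the zero scheme of the section of $(V_2/V_1)^\vee$ induced by $\lambda$. With $\bar H:=c_1(V_1^\vee)$, we therefore have
\begin{equation}\label{chern}
\sigma_1:=c_1(V_2^\vee)=\bar H+E,\qquad \sigma_{1,1}:=c_2(V_2^\vee)=\bar HE.
\end{equation}
Both classes are pulled back from $G(2,n)$.

The map $\pi_2$ is the $\bP^{m-1}$-bundle $\bP(\bC^n/V_1)$. Its relative hyperplane class is $E$, and $c(\bC^n/V_1)=\sum_i\bar H^i$. Put $\sigma_j:=\sum_{i=0}^j\bar H^iE^{j-i}$. The projective bundle formula and \eqref{bs} give
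\begin{equation}\label{classical}
H^*(X)=\bC[\bar H,E]/(\bar H^m,\sigma_m)\cong R/(q_1,q_2).
\end{equation}

Let $e$ be the class of a fibre of the $\bP^1$-bundle $E\to G(2,\Lambda)$. Let $e'$ be the class of a line in a fibre of $\pi_2$; this is $\ell-e$ in \cite{HKLS25}. Then
\[
\bar H\cdot e=1,\quad \sigma_1\cdot e=0,\qquad \bar H\cdot e'=0,\quad\sigma_1\cdot e'=1.
\]
The classes $\bar H$ and $\sigma_1$ are nef and form a basis of $H^2(X,\bZ)$. So every effective curve class is $\bd=d_1e+d_2e'$ with integers $d_1,d_2\geq0$, and we record it by $q^\bd=q_1^{d_1}q_2^{d_2}$. From $c_1(X)=n\sigma_1-E=\bar H+m\sigma_1$ we get
\[
\deg q_1=1,\qquad \deg q_2=m\geq2.
\]

\subsection{Proof of Theorem \ref{thm:A}}

\begin{lemma}\label{lem:linear}
If $\gamma$ is pulled back from $G(2,n)$, then $\gamma\star\alpha\equiv\gamma\alpha\pmod{q_2}$ for all $\alpha\in H^*(X)$.
\end{lemma}

\begin{proof}
Let $\bd=d_1e$ with $d_1>0$. Every stable map of class $\bd$ is contracted by $\pi_1$, so $\pi_1\circ\ev_1=\pi_1\circ\ev_2$ on $\Mbar_{0,3}(X,\bd)$. Hence $\ev_1^*\gamma=\ev_2^*\gamma$, and $\langle\gamma,\alpha,\beta\rangle_\bd=\langle1,\gamma\alpha,\beta\rangle_\bd=0$ for all $\beta$.
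\end{proof}

\begin{lemma}\label{lem:A}
We have $\bar H\star E=\bar HE-q_1E$. Equivalently, $\Phi(A)=\sigma_{1,1}$.
\end{lemma}

\begin{proof}
By the divisor axiom and Poincar\'e duality,
\[
\bar H\star E=\bar HE+\sum_{\bd\neq0}(\bar H\cdot\bd)(E\cdot\bd)\,q^\bd\,\ev_*[\Mbar_{0,1}(X,\bd)]^{\rm vir}.
\]
A nonzero term has $d_1\geq1$ and $d_1+md_2\leq2$, so $\bd$ is $e$ or $2e$. Curves of these classes are contracted by $\pi_1$, so $\ev$ takes values in $E$. For $\bd=2e$ the virtual dimension is $\dim X>\dim E$, and the term vanishes.

The curves of class $e$ are the fibres of $E\to G(2,\Lambda)$. On such a fibre, $T_X$ has a filtration with quotients $\cO(2)$, a trivial bundle, and $\cO(-1)$. Thus $e$ is unobstructed. Exactly one fibre passes through each point of $E$, so $\ev_*[\Mbar_{0,1}(X,e)]=E$. Finally, $(\bar H\cdot e)(E\cdot e)=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
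We first work modulo $q_2$. Recall that $s_j$ is a polynomial in $A$ and $B$, and that $\Phi(A)=\sigma_{1,1}$ and $\Phi(B)=\sigma_1$ are pulled back from $G(2,n)$. By Lemma \ref{lem:linear}, we may evaluate this polynomial with the cup product. By \eqref{genfun} and \eqref{chern} the result is $\sigma_j$. Thus $\sigma_j$ is also pulled back from $G(2,n)$, and
\[
\Phi(s_j)\equiv\sigma_j\pmod{q_2}.
\]
Since $\deg q_2=m$, this gives $\Phi(s_{m-1})=\sigma_{m-1}$. Lemma \ref{lem:linear} and \eqref{classical} now yield
\[
\Phi(s_m)\equiv\sigma_m=0,\qquad E\star\sigma_{m-1}\equiv E\sigma_{m-1}=\sigma_m-\bar H^m=0\pmod{q_2}.
\]
Both elements have degree $m$, so they are scalar multiples of $q_2$. By \eqref{bs}, their difference is $\Phi(b_m)$.

Next we work modulo $q_1$. Since $\bar H\cdot e'=0$, the divisor axiom and \eqref{bs} give $\Phi(b_m)\equiv\bar H^{\star m}\equiv\bar H^m=0$. Therefore
\[
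\Phi(b_m)=0,\qquad \Phi(s_m)=E\star\sigma_{m-1}=c\,q_2,
\]
where $c=\langle E,\sigma_{m-1},[{\rm pt}]\rangle_{e'}=\langle\sigma_{m-1},[{\rm pt}]\rangle_{e'}$.

The curves of class $e'$ are the lines in the fibres $F\cong\bP^{m-1}$ of $\pi_2$. The bundle $T_X|_F$ is an extension of a trivial bundle by $T_F$, so $e'$ is unobstructed. Two distinct points of $F$ lie on a unique line, so $(\ev_1,\ev_2)$ maps $\Mbar_{0,2}(X,e')$ birationally onto $X\times_{\bP(\Lambda)}X$. Hence
\[
c=\int_F\sigma_{m-1}=\int_FE^{m-1}=1.
\]

Thus $\Phi$ induces a graded homomorphism $R\to QH^*(X)$, which is the isomorphism \eqref{classical} modulo $(q_1,q_2)$. By the graded Nakayama lemma, the $m^2$ monomials $h^ix^j$ with $0\leq i,j<m$ generate $R$ as a $\bC[q_1,q_2]$-module, and their images generate $QH^*(X)$. The latter module is free of rank $m^2$. So the images form a basis, and the homomorphism is bijective.
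\end{proof}

\section{The B-side: the Jacobi ring of $\ftor$}

In this section we prove Theorem \ref{thm:main} (b) and (c). We regard $\mathcal L$ as a $\bC[h,x,q_1,q_2]$-algebra through $h=z_{0,1}$ and $x=z_{1,1}/q_1$.

\subsection{Two conservation laws}

Using \eqref{boundary}, put
\[
u_j=\frac{z_{0,j}}{z_{0,j-1}},\quad v_j=\frac{z_{1,j}}{z_{1,j-1}}\quad(1\leq j\leq m),\qquad w_j=\frac{z_{1,j}}{z_{0,j}}\quad(0\leq j\leq m-1).
\]
All of these are units of $\mathcal L$, except $u_m=0$. We have $u_1=h$, $v_1=x$, $w_0=q_1$, and $u_jw_j=v_jw_{j-1}$ for $1\leq j\leq m-1$.

\begin{lemma}\label{lem:conserved}
The ideal $\mathcal J$ is generated by the relations
\begin{equation}\label{conserved}
u_jv_{j+1}=A,\qquad u_{j+1}+v_{j+1}=B\qquad(1\leq j\leq m-1).
\end{equation}
\end{lemma}

\begin{proof}
The ideal $\mathcal J$ is generated by the following elements, for $1\leq j\leq m-1$:
\[
F_j:=z_{0,j}\partial_{z_{0,j}}\ftor=u_j-u_{j+1}-w_j,\qquad
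G_j:=z_{1,j}\partial_{z_{1,j}}\ftor=v_j-v_{j+1}+w_j.
\]
Set $u_0:=h+q_1$, so that $F_0:=u_0-u_1-w_0$ is zero. Then, for $1\leq j\leq m-1$,
\begin{align*}
v_jF_{j-1}+u_jG_j&=u_{j-1}v_j-u_jv_{j+1},\\
F_j+G_j&=(u_j+v_j)-(u_{j+1}+v_{j+1}).
\end{align*}
Since $u_1,\dots,u_{m-1}$ are units, we can solve these identities for $G_1,F_1,G_2,F_2,\dots$ in turn. So the right-hand sides generate $\mathcal J$. It remains to note that $u_0v_1=A$ and $u_1+v_1=B$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (b) and (c)}

\begin{proof}[Proof of Theorem \ref{thm:main} (b)]
In $\Jac(\ftor)$, the relations \eqref{conserved} together with $u_1+v_1=B$ give
\begin{equation}\label{rows}
u_{j+1}=B-\frac{A}{u_j},\qquad v_j=B-\frac{A}{v_{j+1}}\qquad(1\leq j\leq m-1).
\end{equation}
Multiplying by the units $z_{0,j}$ and $z_{1,j}^{-1}$ respectively, we obtain the equivalent equations
\begin{equation}\label{linear}
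z_{0,j+1}=Bz_{0,j}-Az_{0,j-1},\qquad z_{1,j-1}^{-1}=Bz_{1,j}^{-1}-Az_{1,j+1}^{-1}.
\end{equation}
So both sequences $(z_{0,j})_j$ and $(q_1q_2/z_{1,m-j})_j$ obey the recursion of the $b_j$ and $s_j$. The first begins with $1,h$. The second begins with $1,v_m$, and $v_m=B$ because $u_m=0$. Hence
\begin{equation}\label{solution}
z_{0,j}=b_j,\qquad \frac{q_1q_2}{z_{1,m-j}}=s_j\qquad(0\leq j\leq m).
\end{equation}
For $j=m$, this says that $b_m=0$ and $s_m=q_2$. For $j<m$, it shows that $\delta$ is a unit. We obtain a homomorphism $R[\delta^{-1}]\to\Jac(\ftor)$.

Conversely, define a $\bC[q_1,q_2]$-algebra homomorphism $\mathcal L\to R[\delta^{-1}]$ by imposing \eqref{solution} for $1\leq j\leq m-1$. By \eqref{boundary} and the relations of $R$, the images satisfy \eqref{solution} for $j=0,m$ as well. The homomorphism sends $z_{0,1}$ to $h$, and it sends $z_{1,1}/q_1$ to $q_2/s_{m-1}=x$, because
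\begin{equation}\label{q2}
xs_{m-1}=s_m-b_m=q_2\quad\text{in }R.
\end{equation}
The images therefore satisfy \eqref{linear}, hence \eqref{rows}, and also $u_1+v_1=B$. Suppose that $u_j+v_j=B$ for some $j\leq m-1$. The second equation of \eqref{rows} gives $u_jv_{j+1}=A$, and then the first gives $u_{j+1}+v_{j+1}=B$. By induction, \eqref{conserved} holds. By Lemma \ref{lem:conserved}, the homomorphism factors through $\Jac(\ftor)$. The two maps are inverse to each other on generators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (c)]
Eliminating $q_2$ gives $R=\bC[h,x,q_1]/(b_m)$. The polynomial $b_m$ is homogeneous of degree $m$ and congruent to $h^m$ modulo $q_1$. At $h=0$, the recursion gives $b_2=-q_1x$ and $b_{j+1}\equiv xb_j\pmod{q_1^2}$ for $j\geq2$, so that
\[
b_m|_{h=0}\equiv-q_1x^{m-1}\pmod{q_1^2}.
\]
Thus $b_m$ is a monic Eisenstein polynomial in $h$ at the prime $q_1$, and $R$ is a domain.

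The polynomials $q_1$, $x$, $b_j$ and $s_j$ with $j<m$ are nonzero of degree less than $m$, so they are nonzero in $R$. By \eqref{q2}, so is $q_2$. Hence $\delta\neq0$ in $R$. Since $h=b_1$ and $x$ divide $\delta$ in $R$, we have inclusions
\[
R\ \subset\ R[(hxq_1q_2)^{-1}]\ \subset\ R[\delta^{-1}]=\Jac(\ftor).
\]
So $\Spec\Jac(\ftor)$ is a dense open subscheme of each of the integral closed subschemes $\Spec R[(hxq_1q_2)^{-1}]\subset(\bC^*)^4$ and $\Spec R\subset\bC^4$. These are therefore its scheme-theoretic closures.
\end{proof}

\begin{remark}
The relations $F_j=0$ give $\sum_{j=1}^{m-1}w_j=u_1-u_m=h$. Hence $[\ftor]=mB+h$, which corresponds to $m\sigma_1+\bar H=c_1(X_{2,n})$. This recovers \cite[Remark 1.5]{HKLS25}.
\end{remark}

\begin{example}\label{ex:seven}
Let $n=7$ and $(h,x,q_1,q_2)=(1,1,1,-8)$. Then $(b_0,\dots,b_6)=(1,1,0,-2,-4,-4,0)$ and $s_6=-8$. So this point of $(\bC^*)^4$ lies in $\Spec R$. It does not come from a critical point of $\ftor$, because $b_2=0$. Taking the closure in Theorem \ref{thm:main} (c) is thus necessary even inside $(\bC^*)^4$.
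\end{example}

\section{Fano property and two-point invariants for general $k$}

In this section, $\sigma_1$ denotes the pullback of the Pl\"ucker class of $G(k,n)$ to the blowup under consideration, and $E$ denotes the exceptional divisor.

\subsection{The Fano property}

The following theorem is \cite[Theorem 1.1]{HKLS25}; see \cite{BS25} for other flag varieties. We start from the same linear equations as \cite{HKLS25}, but need neither the normal bundle nor the Mori cone.

\begin{theorem}
Let $Z\subset G(k,n)$ be a smooth Schubert variety of codimension $c\geq1$. Then $\Bl_ZG(k,n)$ is Fano exactly when $c\leq n$.
\end{theorem}

\begin{proof}
For $c=1$ the blowup is $G(k,n)$, so assume $c\geq2$. A Schubert variety is cut out of $G(k,n)$ scheme-theoretically by linear forms in the Pl\"ucker coordinates \cite[Theorem 3.11, Remark 3.12]{Ram87}. These forms embed the blowup in some $G(k,n)\times\bP^r$, and the hyperplane class of $\bP^r$ restricts to $\sigma_1-E$. Hence
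\[
-K=n\sigma_1-(c-1)E=(n-c+1)\sigma_1+(c-1)(\sigma_1-E)
\]
is ample if $c\leq n$. Conversely, any two points of $G(k,n)$ are joined by a chain of lines, so some line meets $Z$ without lying in it. Its strict transform $C$ has $\sigma_1\cdot C=1$ and $E\cdot C\geq1$. If $-K$ is ample, then $0<-K\cdot C\leq n-c+1$.
\end{proof}

\subsection{Two-point invariants of $X_{k,n}$}

Let $X=X_{k,n}$ with $1<k<n$, and put $N=\dim X$. By \cite[Proposition 5.4]{BC12},
\[
X=\{(U,V)\in G(k-1,\Lambda)\times G(k,n)\mid U\leq V\}.
\]
We have a $\bP^{k-1}$-bundle $p:E\to G(k,\Lambda)$ and a $\bP^{n-k}$-bundle $\pi_2:X\to G(k-1,\Lambda)$. Let $e$ and $e'$ be the classes of lines in their respective fibres. As in Section \ref{sec:classical}, they are dual to the nef basis $c_1(U^\vee),c_1(V^\vee)$ of $H^2(X,\bZ)$, and $E=c_1(V^\vee)-c_1(U^\vee)$. Thus $c_1(X)\cdot e=k-1$ and $c_1(X)\cdot e'=n-k+1$.

The next theorem is \cite[Theorem 1.2]{HKLS25}. In place of curve neighborhoods and Hecke products, we use Buch's kernel of a rational curve \cite{Buc03}.

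\begin{theorem}
Let $\alpha,\beta\in H^*(X)$ and $\bd\neq 0$. If $\bd\notin\{e,e',e+e'\}$, then $\langle\alpha,\beta\rangle_\bd=0$. Moreover,
\[
\langle\alpha,\beta\rangle_e=\int_{G(k,\Lambda)}p_*(\alpha|_E)\,p_*(\beta|_E),\qquad
\langle\alpha,\beta\rangle_{e'}=\int_{G(k-1,\Lambda)}(\pi_{2*}\alpha)(\pi_{2*}\beta).
\]
\end{theorem}

\begin{proof}
On a line of class $e$ or $e'$, the bundle $T_X$ is filtered by line bundles of degree at least $-1$, so both classes are unobstructed. Their two-pointed moduli spaces map birationally onto $E\times_{G(k,\Lambda)}E$ and $X\times_{G(k-1,\Lambda)}X$. This gives the two formulas.

Now let $\bd=d_1e+d_2e'$ with $d_1,d_2\geq 0$, and let $D\subset X\times X$ be the image of $\Mbar_{0,2}(X,\bd)$. The invariants of class $\bd$ vanish if $\dim D$ is less than the virtual dimension
\[
\nu=N-1+(k-1)d_1+(n-k+1)d_2.
\]
On a Grassmannian $G(a,b)$, consider the metric $\dist(W,W')=\dim W/(W\cap W')$. A nonempty sphere of radius $i$ has dimension $i(b-i)$, so a ball of radius $d$ has dimension at most $d(b-1)$. The subspaces on a rational curve of degree $d$ share a subspace of codimension at most $d$ \cite[Lemma 1]{Buc03}. Applying this to each component of a stable map, we see that every pair $((U,V),(U',V'))\in D$ has $\dist(U,U')\leq d_1$ and $\dist(V,V')\leq d_2$. Hence
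\begin{align}
\dim D&\leq N+d_1(n-2)+(n-k),\label{D1}\\
\dim\big(D\setminus(E\times E)\big)&\leq N+d_2(n-1),\label{D2}\\
\dim\big(D\cap(E\times E)\big)&\leq N-1+d_2(n-2)+(k-1).\label{D3}
\end{align}
For \eqref{D1}, choose $(U,V)$, then $U'$, then $V'$. For \eqref{D2}, we may assume by symmetry that $(U',V')\notin E$, in which case $V'$ determines $U'$. For \eqref{D3}, choose $(U,V)\in E$, then $V'\leq\Lambda$, then $U'$.

If $d_1<d_2$, then $\nu=N-1+d_1n+(d_2-d_1)(n-k+1)$, and \eqref{D1} gives $\dim D<\nu$ unless $\bd=e'$. If $d_1>d_2$, then $\nu=N-1+d_2n+(d_1-d_2)(k-1)$, and \eqref{D2} and \eqref{D3} give $\dim D<\nu$ unless $\bd=e$.

Finally, let $d_1=d_2=d\geq2$, so that $\nu=N-1+dn$. By \eqref{D2}, only pairs in $E\times E$ matter. Fix $(U,V)\in E$. It suffices to show that $(U',V')$ depends on fewer than $dn$ parameters. The codimension $r$ of $U\cap V'$ in $U$ is at most $\dist(U,U')\leq d$.
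\begin{enumerate}
\item[1)] If $r=d$, then $U\cap V'=U\cap U'\leq U'$. Once $V'$ is chosen, $U'$ moves in a $\bP^d$. This gives at most $d(n-2)+d$ parameters.
\item[2)] If $r<d$, take a hyperplane $U''$ of $V'$ containing $U\cap V'$. Then $\dist(U,U'')\leq d-1$. Choosing $U''$, $V'$ and $U'$ in turn gives at most $(d-1)(n-2)+(n-1-k)+(k-1)=d(n-2)$ parameters.
\end{enumerate}
Both numbers are less than $dn$.
\end{proof}

\end{document}
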